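\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\thy}{Th}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\Pre}{Pre}

\title{Automata and stable expansions of abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stable automatic subsets of an abelian group are classified, for every presentation of the group by finite automata. They are the Boolean combinations of sets $C_1+\cdots+C_k+H$, where $H$ is an automatic subgroup and each $C_i$ is represented by a language of the form $uv^*w$. This extends theorems of Hawthorne on base-$d$ automatic subsets of $\Z$ and on sparse sets. In particular it settles the case of $d$-automatic subsets of $\Z^m$, and that of all $F$-automatic sets in the sense of Bell and Moosa. Only the absence of an infinite ladder is assumed, which makes stability decidable in polynomial time. The expansion of the group by all of its stable automatic relations is shown to be stable and to eliminate quantifiers.
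\end{abstract}

\section{Introduction}

Palac\'in and Sklinos \cite{PS} asked which sets of integers can be added to $(\Z,+)$ without destroying stability. Hawthorne \cite{H1} gave the answer for sets whose base-$d$ expansions are recognized by a finite automaton: they are the Boolean combinations of cosets of subgroups and of translates of finite sums of the sets
\[C(a;\delta)=\{a+d^\delta a+\cdots+d^{n\delta}a : n\in\N\}.\]
These are instances of the $F$-sets of Moosa and Scanlon \cite{MS}, who had proved the corresponding expansions stable.

Automatic sets make sense whenever the elements of an abelian group $\Gamma$ are named by the words of a regular language in such a way that an automaton can verify addition. Such a naming is called an \emph{automatic presentation}; see Section~\ref{sec:prelim}. Examples include $\Z^m$ in base $d$, the integers in Fibonacci numeration \cite{Fr}, the groups $\Z[1/d]$ and the Pr\"ufer groups \cite{NS}, and the expansions along an endomorphism $F$ that underlie the $F$-automatic sets of Bell and Moosa \cite{BM}. We consider the following problem.

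\begin{question}\label{q:main}
Given an automatic presentation of an abelian group $\Gamma$, for which automatic $A\subseteq\Gamma^m$ is $\thy(\Gamma,+,A)$ stable?
\end{question}

Beyond subsets of $\Z$ in base $d$, the answer was known for \emph{sparse} sets, those with polynomially many elements of each length. Hawthorne treats the sparse subsets of $\Z^m$ in \cite[Section 3]{H1} and the stable sparse $F$-automatic sets in \cite[Theorem 6.3]{H2}. As far as we know the non-sparse case was open already for $\Z^2$ in base $d$. The proof for $\Z$ shows that a stable automatic set is either sparse or has finitely many translates covering the group. This fails in $\Z^2$, as $d^\N\times\Z$ shows.

Two other results are closely related. Bell, Ghioca and Moosa \cite[Theorem B]{BGM} derive a description in terms of $F$-orbits and subgroups for the particular $F$-automatic sets cut out by subvarieties of commutative algebraic groups. Bell, Block Gorman and Schulz \cite{BBS} classify the expansions of $(\N,+)$ by one $d$-automatic subset of $\N$; there the order is definable, so stability does not arise.

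We answer Question~\ref{q:main} in full. A \emph{ladder} for a subset $A$ of an abelian group is a pair of sequences $(a_i),(b_j)$ in that group such that $a_i+b_j\in A$ exactly when $i\le j$. The set $A$ is \emph{stable} if the lengths of its ladders have a finite bound. We call $A$ \emph{weakly stable} if it has no ladder indexed by $\N$. A \emph{cycle} is a set whose elements are named by a language of the form $uv^*w$. Our main result is the following; it is Corollary~\ref{cor:main}.

\begin{theorem*}
Let $\Gamma$ be an abelian group with an automatic presentation, and let $A\subseteq\Gamma^m$ be automatic. The following are equivalent:
\begin{enumerate}
\item $\thy(\Gamma,+,A)$ is stable.
\item $A$ is stable.
\item $A$ is weakly stable.
\item $A$ is a finite Boolean combination of sets $C_1+\cdots+C_k+H$, where the $C_i$ are cycles and $H$ is an automatic subgroup of $\Gamma^m$.
\end{enumerate}
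\end{theorem*}

In base $d$ this removes the restriction on dimension from the main theorem of \cite{H1}.

\begin{corollary*}
A $d$-automatic subset of $\Z^m$ is stable if and only if it is a finite Boolean combination of sets $b+C(a_1;\delta_1)+\cdots+C(a_k;\delta_k)+H$ with $b,a_i\in\Z^m$, $\delta_i>0$ and $H\le\Z^m$.
\end{corollary*}

This is a case of Corollary~\ref{cor:F}, which covers all $F$-automatic sets. Condition (3) strengthens the theorem of \cite{H1} even for $\Z$, and it leads to a polynomial-time test for stability (Corollary~\ref{cor:decide}). The implication (4)$\Rightarrow$(1) does not follow from \cite{MS}, where the group is finitely generated and the sets come from an endomorphism.

A general presentation comes with no notion of digit or place value. Our substitute is Theorem~\ref{thm:sep}: after a finite case distinction, the effect of changing a prefix of a word is independent of the rest of the word. In Section~\ref{sec:sparse} we use it to handle sets that are sparse modulo a subgroup. In Section~\ref{sec:nonsparse} we use it to show that non-sparse sets contain large additive cubes, and that an automatic set has only finitely many limits along idempotent ultrafilters. The subgroups in the theorem are found as stabilizers of such limits, iterated, and an induction in Section~\ref{sec:general} gives (3)$\Rightarrow$(4). Section~\ref{sec:theory} proves (4)$\Rightarrow$(1), and Section~\ref{sec:apps} contains the applications.

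\section{Preliminaries on automatic presentations}\label{sec:prelim}

A tuple of words is read by writing its entries on parallel tracks, aligned on the left and padded on the right with blanks. A relation on words is \emph{regular} if a finite automaton recognizes it in this form. The length of a tuple is the greatest length of an entry. Automata are deterministic unless we say otherwise, and $\#X$ is the cardinality of $X$.

\begin{fact}[see \cite{KN,BG}]\label{fact:fo}
\leavevmode
\begin{enumerate}
\item A relation that is first-order definable, with parameters, from regular relations is regular.
\item If $R(\bar x,\bar y)$ is regular, there is a constant $e$ such that whenever $\exists\bar y\,R(\bar x,\bar y)$ holds, it has a witness with $|\bar y|\le|\bar x|+e$.
\end{enumerate}
\end{fact}

\begin{definition}
An \emph{automatic presentation} of an abelian group $\Gamma$ consists of a regular language $D$ over a finite alphabet $\Sigma$ and a bijection $[\cdot]\colon D\to\Gamma$ such that the relation $[u]+[v]=[w]$ is regular. A subset of $\Gamma^m$ is \emph{automatic} if the corresponding relation on $D$ is regular.
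\end{definition}

We fix such a presentation throughout. For $x\in\Gamma$ let $|x|$ be the length of its name, and put $\Gamma_n=\{x:|x|\le n\}$. By Fact~\ref{fact:fo} we may fix $c$ with
\[\Gamma_n\pm\Gamma_n\subseteq\Gamma_{n+c}\quad\text{for all }n.\]
The powers $\Gamma^m$ and the automatic subgroups $H\le\Gamma$ inherit automatic presentations. So does $\Gamma/H$, if each coset is named by its least word in the length-lexicographic order. Whatever we prove about $\Gamma$ therefore applies to these groups too.

A regular language, or the subset of $\Gamma$ it names, is \emph{sparse} if its number of words of length at most $n$ is bounded by a polynomial in $n$.

\begin{fact}[\cite{SYZS}; see also {\cite[Proposition 7.1]{BM}}]\label{fact:sparse}
Let $L$ be regular. If $L$ is sparse, it is a finite union of languages $u_0v_1^*u_1\cdots v_k^*u_k$. One can take $k\le1$ if $L$ has boundedly many words of each length. If $L$ is not sparse, it contains a language $u\{v,w\}^*z$ with $v\ne w$ and $|v|=|w|$.
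\end{fact}

\begin{definition}
A \emph{cycle} is a set $[uv^*w]$ with $uv^*w\subseteq D$. We allow $v$ to be empty, so singletons are cycles. A \emph{basic set} is a sum $C_1+\cdots+C_k+H$ of cycles and an automatic subgroup. A \emph{constructible set} is a finite Boolean combination of basic sets. A \emph{ray} is a map $\gamma\colon\N\to\Gamma$ whose graph is regular when the argument is written in unary.
\end{definition}

By Fact~\ref{fact:fo}, sums and differences of rays are rays. If $\gamma$ is a ray then so are $n\mapsto\gamma(n+e)$ and $n\mapsto\gamma(s\lfloor n/s\rfloor+e)$, for fixed $e\ge0$ and $s>0$.

\begin{lemma}\label{lem:ray}
Every cycle is the image of a ray, and the image of a ray is a finite union of cycles.
\end{lemma}
\begin{proof}
For $[uv^*w]$ use $n\mapsto[uv^{\lfloor n/|v|\rfloor}w]$, or a constant map if $v$ is empty. Conversely, let $\gamma$ be a ray. Fact~\ref{fact:fo} gives $e$ such that $|\gamma(n)|\le n+e$ for all $n$, and such that each $x$ in the image has a preimage $n\le|x|+e$. So the image has at most $2e+1$ elements of each length, and Fact~\ref{fact:sparse} applies.
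\end{proof}

The next estimates are standard; the first is of the kind used by Tsankov \cite{Ts}. Let $\Pre_n$ be the set of prefixes of length $n$ of words in $D$.

\begin{lemma}\label{lem:growth}
\leavevmode
\begin{enumerate}
\item There is $\kappa$ such that $\#\Pre_n\le\kappa\,\#\Gamma_n$ and $\#\Gamma_{n+c}\le\kappa\,\#\Gamma_n$ for all large $n$.
\item If $\Gamma$ is infinite then $\#\Gamma_n$ grows exponentially.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose an automaton for $D$ has $s$ states. Each word of $\Pre_{n-s}$ extends to a word of $D$ of length at most $n$, so $\#\Pre_n\le(\#\Sigma)^s\,\#\Pre_{n-s}\le(\#\Sigma)^s\,\#\Gamma_n$. An element of $\Gamma_{n+c}\setminus\Gamma_n$ is named by a word of $\Pre_n$ followed by at most $c$ letters. This gives (1).

If $\Gamma$ is infinite, pumping gives for each $n$ an element $g$ with $n+c<|g|\le n+c+s$. Then $g\notin\Gamma_n-\Gamma_n$, so $\Gamma_n$ and $g+\Gamma_n$ are disjoint subsets of $\Gamma_{n+2c+s}$. This gives (2).
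\end{proof}

We will express weak stability through limits of translates. For an ultrafilter $p$ on $\Gamma$ and $B\subseteq\Gamma$, put
\[T_pB=\{x\in\Gamma: B-x\in p\}.\]
This is the limit of $a\mapsto B-a$ along $p$ in the compact space $2^\Gamma$. The operator $T_p$ commutes with translations and Boolean operations. The sum of ultrafilters is $p+q=\{B:T_qB\in p\}$, and it satisfies $T_{p+q}=T_pT_q$. We call $p$ \emph{idempotent} if $p+p=p$. Fix a non-principal ultrafilter on $\N$, and write $\lim_i a_i$ for its image under a map $i\mapsto a_i$ from $\N$ to $\Gamma$.

\begin{fact}[{\cite[Lemma 5.11]{HS}}]\label{fact:fs}
For a sequence $g=(g_i)_{i\in\N}$ in $\Gamma$, let $\FS(g)$ be the set of sums $\sum_{i\in I}g_i$ with $I$ finite and non-empty. Then $\FS(g)$ belongs to some idempotent ultrafilter.
\end{fact}

The following is the familiar double limit criterion, which goes back to Grothendieck; see \cite{BY}.

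\begin{lemma}\label{lem:commute}
A set $B\subseteq\Gamma$ is weakly stable if and only if $T_pT_qB=T_qT_pB$ for all $p,q$. In particular, weak stability is preserved by translations and Boolean combinations.
\end{lemma}
\begin{proof}
Given an infinite ladder, let $p=\lim_i a_i$ and $q=\lim_j b_j$. Every $a_i$ is in $T_qB$ and no $b_j$ is in $T_pB$, so $0\in T_pT_qB\setminus T_qT_pB$.

Conversely suppose $x\in T_pT_qB\setminus T_qT_pB$. After a translation $x=0$, so $T_qB\in p$ and $T_pB\notin q$. Alternately choose $a_i\in T_qB$ with $a_i+b_j\notin B$ for all $j<i$, and $b_i\notin T_pB$ with $a_j+b_i\in B$ for all $j\le i$. The admissible choices form a member of $p$ and of $q$ respectively, so the construction continues forever. The result is an infinite ladder.
\end{proof}

\section{Separating prefixes from suffixes}

A monoid morphism $\mu\colon\Sigma^*\to M$ \emph{recognizes} a language if that language is a union of fibres of $\mu$. Any finitely many regular languages are recognized by a single morphism to a finite monoid. The aim of this section is the following theorem, which makes no stability assumption.

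\begin{theorem}\label{thm:sep}
There is a morphism $\mu$ from $\Sigma^*$ to a finite monoid $M$, recognizing $D$, such that
\begin{equation}\label{eq:sep}
[u'z]-[uz]=[u'z']-[uz']
\end{equation}
whenever $uz\in D$, $|u|=|u'|$, $\mu(u)=\mu(u')$ and $\mu(z)=\mu(z')$. It can be chosen to recognize any finitely many given regular languages as well.
\end{theorem}

We first show that words with a common suffix name elements that fall into boundedly many small sets. The last step of the proof is Ruzsa's covering argument \cite{Ru}.

\begin{lemma}\label{lem:cover}
There is $\ell$ such that for all large $n$ and all $z\in\Sigma^*$, the set
\[X_{n,z}=\{[uz]:|u|=n,\ uz\in D\}\]
can be partitioned into at most $\ell$ parts, with the difference of any two elements of a part lying in $\Gamma_{n+2c}$.
\end{lemma}
\begin{proof}
Fix an automaton for addition, with $s$ states. Let $[uz]\in X_{n,z}$ and $[v]\in\Gamma_n$. Their sum either lies in $\Gamma_n$ or is named by a word $u'z'$ with $u'\in\Pre_n$. In the second case let $\xi$ be the state reached after the first $n$ columns of $(uz,v,u'z')$. Then $(z,\varepsilon,z')$ is accepted from $\xi$, where $\varepsilon$ is the empty word. If $(z,\varepsilon,z'')$ is also accepted from $\xi$, then $[uz]+[v]=[u'z'']$, and so $z''=z'$.

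Thus, for fixed $z$, the state $\xi$ determines $z'$. By Lemma~\ref{lem:growth},
\[\#(X_{n,z}+\Gamma_n)\le\#\Gamma_n+s\,\#\Pre_n\le(1+s\kappa)\,\#\Gamma_n.\]
Take a maximal family of pairwise disjoint translates $x_i+\Gamma_n$ with $x_i\in X_{n,z}$. It has at most $1+s\kappa$ members, and by maximality the sets $x_i+\Gamma_n-\Gamma_n$ cover $X_{n,z}$. Two elements of one such set differ by an element of $\Gamma_{n+2c}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Fix automata for $D$ and for addition. Write $z\equiv z'$ if
\begin{itemize}
\item $z$ and $z'$ are accepted from the same states of the automaton for $D$, and
\item for each word $t$ of length at most $2c$, the triples $(z,t,z)$ and $(z',t,z')$ are accepted from the same states of the automaton for addition.
\end{itemize}
This equivalence relation has finitely many classes, each of them regular.

Suppose $|u|=|u'|=n$ and $[uz]+[v]=[u'z]$ with $|v|\le n+2c$. After its first $n$ columns, the triple $(uz,v,u'z)$ continues as $(z,t,z)$ with $|t|\le2c$. So $[uz']+[v]=[u'z']$ for every $z'\equiv z$. We have shown:
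\begin{equation}\label{eq:transfer}
\text{if $|u|=|u'|=n$ and $[u'z]-[uz]\in\Gamma_{n+2c}$, then \eqref{eq:sep} holds for all $z'\equiv z$.}
\end{equation}

Next write $u\approx u'$ if $u$ and $u'$ have the same length, lead to the same state of the automaton for $D$, and satisfy
\[[uz]-[uz']=[u'z]-[u'z']\quad\text{for all $z\equiv z'$ with $uz\in D$.}\]
This is an equivalence relation. It is regular by Fact~\ref{fact:fo}, because for each $\equiv$-class $Z$ the relation $\{(u,u',uz,u'z):|u|=|u'|,\ z\in Z\}$ is regular.

We claim that the number of $\approx$-classes of words of length $n$ is bounded independently of $n$. We may assume $n$ is large. Choose representatives $z_1,\dots,z_h$ of the $\equiv$-classes, and partition each $X_{n,z_i}$ as in Lemma~\ref{lem:cover}. Colour a word $u$ of length $n$ by the state it reaches in the automaton for $D$ and, for each $i$ with $uz_i\in D$, by the part of $X_{n,z_i}$ containing $[uz_i]$. The number of colours is bounded. If $u,u'$ have the same colour and $uz_i\in D$, then by \eqref{eq:transfer} the difference $[u'z]-[uz]$ is constant on the class of $z_i$. Hence $u\approx u'$, which proves the claim.

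Order the $\approx$-classes of each length by their lexicographically least members. Let $U_j$ be the set of words whose class is the $j$th of its length. Each $U_j$ is regular by Fact~\ref{fact:fo}, and by the claim only finitely many are non-empty. Any morphism to a finite monoid that recognizes $D$, the $U_j$, the $\equiv$-classes and the given languages is as required.
\end{proof}

\section{Stable sets that are sparse modulo a subgroup}\label{sec:sparse}

In this section we carry the sparse case of \cite{H1,H2} over to arbitrary presentations, and allow a subgroup.

\begin{theorem}\label{thm:sparse}
Let $S\subseteq\Gamma$ be sparse and let $H\le\Gamma$ be automatic. If $S+H$ is weakly stable then it is constructible.
\end{theorem}

The next two lemmas are modelled on steps in \cite[Section 3]{H1}. In the first, Theorem~\ref{thm:sep} replaces Hawthorne's computation with digits. In the second we keep Hawthorne's idea of exchanging the order of exponents, but use Lemma~\ref{lem:commute} in place of finite ladders.

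\begin{lemma}\label{lem:sumrays}
Every sparse set is contained in a finite union of sets $a+\gamma_1(\N)+\cdots+\gamma_k(\N)$, where $a\in\Gamma$ and the $\gamma_i$ are rays.
\end{lemma}
\begin{proof}
Take $\mu$ from Theorem~\ref{thm:sep}. By Fact~\ref{fact:sparse} it is enough to treat $u_0v_1^*u_1\cdots v_k^*u_k\subseteq D$ with all $v_i$ non-empty. Choose positive powers $\tilde v_i$ of the $v_i$ that have a common length $r$ and idempotent images under $\mu$. Each $v_i^*$ is the union of a finite set and finitely many languages $v_i^j\tilde v_i\tilde v_i^*\tilde v_i$. After distributing and renaming, we may therefore assume that for all $i$
\[|v_i|=r,\qquad\mu(u_{i-1}v_i)=\mu(u_{i-1}),\qquad\mu(v_iu_i)=\mu(u_i).\]
The case $k=0$ is trivial. Otherwise the elements of our set are
\[f(n_1,\dots,n_k)=[u_0v_1^{n_1}u_1v_2^{n_2-n_1}u_2\cdots v_k^{n_k-n_{k-1}}u_k],\qquad 0\le n_1\le\cdots\le n_k.\]
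Put $\alpha_i(n)=[u_0\cdots u_{i-1}v_i^nu_i\cdots u_k]$ for $i\le k$, and $\alpha_{k+1}=0$. For $i<k$ apply \eqref{eq:sep} to
\begin{align*}
u'&=u_0\cdots u_{i-1}v_i^{n_i}u_i, & z&=v_{i+1}^{n_{i+1}-n_i}u_{i+1}\cdots v_k^{n_k-n_{k-1}}u_k,\\
u&=u_0\cdots u_iv_{i+1}^{n_i}, & z'&=u_{i+1}\cdots u_k.
\end{align*}
This gives
\[f(0,\dots,0,n_i,n_{i+1},\dots,n_k)-f(0,\dots,0,0,n_{i+1},\dots,n_k)=\alpha_i(n_i)-\alpha_{i+1}(n_i).\]
Since $f(0,\dots,0,n_k)=\alpha_k(n_k)$, summing yields $f(\bar n)=\sum_{i=1}^k(\alpha_i-\alpha_{i+1})(n_i)$. So the rays $\gamma_i(n)=(\alpha_i-\alpha_{i+1})(\lfloor n/r\rfloor)$ are as required.
\end{proof}

Given $\bar n\in\N^k$, put $n_0=0$. The \emph{$s$-pattern} of $\bar n$ records the residues of the $n_i$ modulo $s$, and which of the equations $n_i-n_j=e$ hold, for $0\le i,j\le k$ and $|e|<s$.

\begin{lemma}\label{lem:pattern}
Let $B\subseteq\Gamma$ be automatic and weakly stable, and let $\gamma_1,\dots,\gamma_k$ be rays. There is $s>0$ such that membership in
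\[X=\{\bar n\in\N^k:\gamma_1(n_1)+\cdots+\gamma_k(n_k)\in B\}\]
depends only on the $s$-pattern.
\end{lemma}
\begin{proof}
Written in unary, $X$ is regular. Fix an automaton for it, and choose $s$ such that $\lambda^s$ and $\lambda^{2s}$ induce the same map on states for every letter $\lambda$. The word encoding $\bar n$ consists of blocks of repeated letters. The letters are determined by the relative order of $n_0,\dots,n_k$, and the block lengths are the gaps between consecutive values.

Divide $\{0,\dots,k\}$ into \emph{clusters} by sorting the $n_i$ and cutting at every gap of size at least $s$. The pattern determines the clusters and the differences within each of them. A gap between clusters matters to the automaton only through its residue modulo $s$. So membership in $X$ depends only on the pattern and the order of the clusters. The cluster $I_0$ containing $0$ always comes first.

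Fix $\bar n$. Let $x=\sum_{i\in I_0\setminus\{0\}}\gamma_i(n_i)$, and for each other cluster $I$ let
\[p_I=\lim_t\ \sum_{i\in I}\gamma_i(n_i+st).\]
Let $I_1,\dots,I_l$ be any ordering of these other clusters. Add $st_j$ to the coordinates in $I_j$, where $t_1$ is large and each $t_{j+1}$ is large compared with $t_j$. The resulting tuple has the pattern of $\bar n$, with its clusters in the chosen order. Hence the tuples with this pattern and this order lie in $X$ if and only if
\[x\in T_{p_{I_1}}\cdots T_{p_{I_l}}B.\]
This condition is independent of the order. Indeed, write $p_j=p_{I_j}$. By Lemma~\ref{lem:limits}(1) below, whose proof is self-contained, each set $T_{p_j}\cdots T_{p_l}B$ is a Boolean combination of translates of $B$. So it is weakly stable, and Lemma~\ref{lem:commute} lets us exchange any two adjacent operators.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
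Let $B=S+H$, which is automatic. By Lemma~\ref{lem:sumrays} it is enough to show that $B\cap Z$ is constructible for each set
\[Z=a+\gamma_1(\N)+\cdots+\gamma_k(\N)+H\]
with $\gamma_i$ rays. We use induction on $k$. If $k=0$ then $B\cap Z$ is $Z$ or is empty.

For $k>0$ put $\phi(\bar n)=a+\sum_i\gamma_i(n_i)$, and take $s$ from Lemma~\ref{lem:pattern} applied to $B-a$. Call $\bar n$ \emph{degenerate} if $|n_i-n_j|<s$ for some $0\le i<j\le k$, and let $W$ be the union of the cosets $\phi(\bar n)+H$ over degenerate $\bar n$. An equation $n_i=e$ turns one ray into a constant, and an equation $n_i=n_j+e$ merges two rays into one. So $W$ is a finite union of sets of the same form as $Z$ with $k-1$ rays. Thus $W$ is constructible by Lemma~\ref{lem:ray}, and $B\cap W$ is constructible by induction.

For $\rho\in\{0,\dots,s-1\}^k$ let $Z_\rho=\phi(\rho+s\N^k)+H$. This too is constructible by Lemma~\ref{lem:ray}. The non-degenerate tuples in $\rho+s\N^k$ all have the same pattern, and $B$ is a union of cosets of $H$. So $Z_\rho\setminus W$ is either contained in $B$ or disjoint from it. Hence $B\cap Z$ is the union of $B\cap W$ and some of the sets $Z_\rho\setminus W$.
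\end{proof}

\section{Non-sparse sets and idempotent ultrafilters}\label{sec:nonsparse}

We now draw two more consequences of Theorem~\ref{thm:sep}. Neither requires stability.

\begin{theorem}\label{thm:idem}
Let $A\subseteq\Gamma$ be automatic.
\begin{enumerate}
\item If $A$ is not sparse, there are sequences $(g_i)$ and $(x_N)$ in $\Gamma$ such that $0\notin\FS(g)$ and $x_N+\sum_{i\in I}g_i\in A$ for all $N$ and all $I\subseteq\{0,\dots,N-1\}$.
\item There are only finitely many sets $T_pA$ with $p$ an idempotent ultrafilter.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Take $\mu\colon\Sigma^*\to M$ from Theorem~\ref{thm:sep}. By Fact~\ref{fact:sparse} the language of $A$ contains some $u\{v,w\}^*z$ with $v\ne w$ and $|v|=|w|$. If $2^l>\#M$, two distinct products of $l$ factors from $\{v,w\}$ have the same image under $\mu$. Replacing $v,w$ by a suitable common power of these two products, we may assume that $\mu(v)=\mu(w)$ is idempotent. Replacing $z$ by $vz$, we may also assume that $\mu(tz)=\mu(z)$ for all $t\in\{v,w\}^*$.

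Put $g_i=[uv^iwz]-[uv^{i+1}z]$ and $x_N=[uv^Nz]$. By \eqref{eq:sep},
\[[uv^iwtz]=[uv^{i+1}tz]+g_i\quad\text{for all }t\in\{v,w\}^*.\]
Given $I\subseteq\{0,\dots,N-1\}$, let $t_i=w$ for $i\in I$ and $t_i=v$ otherwise. Changing the factors $w$ to $v$ one at a time, from left to right, we obtain
\[[ut_0\cdots t_{N-1}z]=x_N+\sum_{i\in I}g_i.\]
This element lies in $A$. If $I$ is non-empty it differs from $x_N$, because $[\cdot]$ is injective.

(2) Fix automata for addition and for the relation $x+y\in A$. Take $\mu\colon\Sigma^*\to M$ from Theorem~\ref{thm:sep} so that
\begin{itemize}
\item $\mu(u)$ determines the state reached by the first automaton on $(u,u,u)$, and
\item $\mu(z)$ determines the states of the second automaton from which $(\varepsilon,z)$ is accepted.
\end{itemize}
The only principal idempotent is the one at $0$. Let $p$ be a non-principal idempotent, and fix $n$. Since $\Gamma_n\notin p$, there are a word $u$ of length $n$ and an element $\tau\in M$ such that
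\[Y=\{[uz]:uz\in D,\ \mu(z)=\tau\}\in p.\]
For $x\in\Gamma_n$, whether $x+[uz]\in A$ depends only on $x$, $u$ and $\mu(z)$. So the pair $(u,\tau)$ determines $T_pA\cap\Gamma_n$.

We claim that $u$ is the only word of length $n$ with image $\mu(u)$. As $p$ is idempotent, $T_pY\in p$. Choose $y_1\in Y\cap T_pY$ and then $y_2\in Y\cap(Y-y_1)$. This gives an equation
\[[uz_1]+[uz_2]=[uz_3],\qquad\mu(z_1)=\mu(z_2)=\mu(z_3)=\tau.\]
Suppose $|u'|=n$ and $\mu(u')=\mu(u)$. Then $(u',u',u')$ and $(u,u,u)$ lead to the same state, so also $[u'z_1]+[u'z_2]=[u'z_3]$. By \eqref{eq:sep} the difference $h=[u'z_i]-[uz_i]$ does not depend on $i$. Subtracting the two equations gives $h+h=h$. So $h=0$ and $u'=u$, as claimed.

It follows that, for each $n$, the sets $T_pA$ with $p$ a non-principal idempotent have at most $(\#M)^2$ different intersections with $\Gamma_n$. Finitely many distinct sets are distinguished by some $\Gamma_n$, so there are at most $(\#M)^2$ such sets.
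\end{proof}

\section{The classification}\label{sec:general}

We can now prove the implication (3)$\Rightarrow$(4) of the main theorem.

\begin{theorem}\label{thm:general}
Every weakly stable automatic subset of $\Gamma$ is constructible.
\end{theorem}

We need one more lemma on weak stability. Its first part is definability of types, with the usual proof; compare \cite{BY}. Write $\Stab(B)=\{h\in\Gamma:B+h=B\}$.

\begin{lemma}\label{lem:limits}
Let $B\subseteq\Gamma$ be weakly stable and let $p$ be an ultrafilter on $\Gamma$.
\begin{enumerate}
\item $T_pB$ is a finite Boolean combination of translates of $B$.
\item If $T_pB=B$ then $\Stab(B)\in p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose not. We construct $x_i,y_i,a_i$ recursively. Since $T_pB$ is not a Boolean combination of the sets $B-a_j$ with $j<i$, there are $x_i\in T_pB$ and $y_i\notin T_pB$ such that
\[x_i+a_j\in B\iff y_i+a_j\in B\qquad\text{for all }j<i.\]
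Then choose $a_i$ with $x_l+a_i\in B$ and $y_l+a_i\notin B$ for all $l\le i$; the set of such choices belongs to $p$. By Ramsey's theorem we may pass to a subsequence on which the displayed truth value is the same for all $j<i$. If it is false, then $x_i+a_j\in B$ exactly when $i\le j$. If it is true, then $a_i+y_{j+1}\in B$ exactly when $i\le j$. Either way $B$ has an infinite ladder.

(2) Let $\Omega\subseteq2^\Gamma$ be the closure of the set of translates of $B$. Its points are the sets $T_qB$. Since $\Gamma$ is countable, (1) shows that $\Omega$ is countable. Being compact Hausdorff, it has an isolated point by Baire's theorem. That point is a translate of $B$, as the translates are dense. Translations are homeomorphisms of $\Omega$, so $B$ itself is isolated. By hypothesis $B-a$ converges to $B$ along $p$, and hence $\{a:B-a=B\}\in p$.
\end{proof}

In \cite{H1}, following a suggestion of Conant, the periodic part of a stable subset of $\Z$ is removed by a symmetric difference. We remove one subgroup at a time in the same manner, and Theorem~\ref{thm:idem}(2) makes the process terminate.

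\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $A$ be automatic and weakly stable, and let $\mathcal B$ be the Boolean algebra generated by its translates. All members of $\mathcal B$ are automatic and weakly stable. By Lemma~\ref{lem:limits}(1), each $T_p$ restricts to an endomorphism of $\mathcal B$, and the restriction is determined by $T_pA$. From now on we regard the $T_p$ as operators on $\mathcal B$. As such they commute, by Lemma~\ref{lem:commute}.

Let $\mathcal E$ be the monoid generated by the $T_p$ with $p$ idempotent. By Theorem~\ref{thm:idem}(2) it is generated by finitely many commuting idempotents. So it is finite and all its elements are idempotent. It is partially ordered by putting $E'\le E$ when $E'E=E'$. For $B\in\mathcal B$ let
\[\mathcal E(B)=\{E\in\mathcal E:EB\ne\emptyset\}.\]
We show by induction on $\#\mathcal E(B)$ that every $B\in\mathcal B$ is constructible. If $\mathcal E(B)$ is empty then so is $B$, since $\mathcal E$ contains the identity.

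Otherwise let $E$ be a minimal element of $\mathcal E(B)$, and put $H=\Stab(EA)$. This subgroup is automatic by Fact~\ref{fact:fo}. The set $EB$ is a Boolean combination of translates of $EA$, and is therefore a union of cosets of $H$.

We claim that the image of $EB$ in $\Gamma/H$ is sparse. If not, apply Theorem~\ref{thm:idem}(1) in $\Gamma/H$ and lift to $\Gamma$. We get sequences $(g_i)$ and $(x_N)$ with
\[\FS(g)\cap H=\emptyset,\qquad x_N+\sum_{i\in I}g_i\in EB\quad\text{for }I\subseteq\{0,\dots,N-1\}.\]
Let $q=\lim_Nx_N$, so that $\FS(g)\subseteq T_qEB$. By Fact~\ref{fact:fs} there is an idempotent $p$ containing $\FS(g)$. Then
\[0\in T_pT_qEB=T_q(T_pEB),\]
so $T_pEB$ is non-empty. Thus $T_pE\in\mathcal E(B)$ and $T_pE\le E$, and minimality gives $T_pE=E$. In particular $T_p(EA)=EA$, so $H\in p$ by Lemma~\ref{lem:limits}(2). But $H$ is disjoint from $\FS(g)\in p$. This contradiction proves the claim.

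By the claim $EB=S+H$, where the set $S$ of least representatives of the cosets in $EB$ is sparse. So $EB$ is constructible by Theorem~\ref{thm:sparse}.

Finally let $B'=B\mathbin\triangle EB$. Then $EB'=\emptyset$. If $E'\in\mathcal E$ and $E'B=\emptyset$, then $E'B'=E'B\mathbin\triangle EE'B=\emptyset$. Hence $\mathcal E(B')\subseteq\mathcal E(B)\setminus\{E\}$, and $B'$ is constructible by induction. Therefore $B=B'\mathbin\triangle EB$ is constructible.
\end{proof}

\section{The largest stable automatic expansion}\label{sec:theory}

Let $(\Gamma,\mathcal C)$ be the structure with a predicate for every basic subset of every $\Gamma^m$. It defines addition, whose graph is an automatic subgroup. In this section we prove:

\begin{theorem}\label{thm:theory}
The theory of $(\Gamma,\mathcal C)$ is stable and has quantifier elimination. The definable subsets of $\Gamma^m$ are exactly the stable automatic sets.
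\end{theorem}

As in \cite{PS,Co}, we use a criterion of Casanovas and Ziegler. Let $P$ be a non-empty subset of an $L$-structure $\mathcal M$. A \emph{bounded formula} is an $L$-formula preceded by quantifiers ranging over $P$. Up to equivalence, bounded formulas include the atomic formulas of $(\mathcal M,P)$ and are closed under Boolean combinations and quantification over $P$. The \emph{induced structure} on $P$ has a relation $X\cap P^k$ for each $\emptyset$-definable $k$-ary relation $X$ of $\mathcal M$.

\begin{fact}[{\cite[Proposition 3.1]{CZ}}]\label{fact:cz}
Suppose every formula is equivalent in $(\mathcal M,P)$ to a bounded formula. If $\mathcal M$ and the induced structure on $P$ are stable, then $(\mathcal M,P)$ is stable.
\end{fact}

\begin{fact}[Baur--Monk elimination for abelian structures; see {\cite[Section 4.2]{Wa}}]\label{fact:ab}
An abelian group with predicates for subgroups of its powers is stable, and every formula is equivalent in it to a Boolean combination of positive primitive formulas.
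\end{fact}

Let $\mathcal G(\Gamma)$ be the expansion of $(\Gamma,+)$ by all automatic subgroups of all $\Gamma^k$. A positive primitive formula defines a subgroup, which is automatic by Fact~\ref{fact:fo}. So $\mathcal G(\Gamma)$ is stable, and its $\emptyset$-definable sets are the Boolean combinations of automatic subgroups.

To check the hypothesis of Fact~\ref{fact:cz} we need a variant of B.~H.~Neumann's lemma on coverings by cosets.

\begin{lemma}\label{lem:neumann}
Let $K_1,\dots,K_l$ be automatic subgroups of infinite index in $\Gamma$, and let $Y_1,\dots,Y_l\subseteq\Gamma$. Suppose the number of cosets of $K_j$ that meet $Y_j\cap\Gamma_n$ is bounded by a polynomial in $n$, for each $j$. Then $Y_1\cup\cdots\cup Y_l\ne\Gamma$.
\end{lemma}
\begin{proof}
Let $r_j(n)$ be the number of cosets of $K_j$ meeting $\Gamma_n$. It grows exponentially, by Lemma~\ref{lem:growth}(2) applied to $\Gamma/K_j$. A subset of $\Gamma_n$ lying in one coset of $K_j$ has $r_j(n)$ pairwise disjoint translates inside $\Gamma_{n+c}$. For large $n$ it therefore has at most $\kappa\,\#\Gamma_n/r_j(n)$ elements. Hence $\#(Y_j\cap\Gamma_n)/\#\Gamma_n\to0$ for each $j$.
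\end{proof}

\begin{lemma}\label{lem:bounded}
If $P\subseteq\Gamma$ is non-empty and sparse, then every formula is equivalent in $(\mathcal G(\Gamma),P)$ to a bounded formula.
\end{lemma}
\begin{proof}
It suffices to eliminate one existential quantifier in front of a bounded formula
\[\psi(x,\bar y)=(\bar Q\bar z\in P)\ \theta(x,\bar y,\bar z).\]
Here $\bar Q$ is a string of quantifiers, and $\theta$ is a Boolean combination of conditions $(x,\bar y,\bar z)\in G_j$ with $G_1,\dots,G_l$ automatic subgroups. We show more generally that
\begin{equation}\label{eq:exists}
\exists x\,\bigl((x,\bar y)\in G\wedge\psi(x,\bar y)\bigr)
\end{equation}
is equivalent to a bounded formula for every automatic subgroup $G$. The tuple $\bar y$ may contain variables on which $\psi$ does not depend. Put
\[K=\{x:(x,\bar0)\in G\},\qquad K_j=\{x:(x,\bar0,\bar0)\in G_j\},\qquad J=\{j:[K:K\cap K_j]=\infty\}.\]
We use induction on $\#J$. Given $\bar y$, call $x$ \emph{special} if $(x,\bar y,\bar z)\in G_j$ for some $j\in J$ and some $\bar z$ from $P$.

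\emph{Special witnesses.} The formula \eqref{eq:exists} has a special witness if and only if
\[\bigvee_{j\in J}(\exists\bar z'\in P)\,\exists x\,\bigl((x,\bar y)\in G\wedge(x,\bar y,\bar z')\in G_j\wedge\psi(x,\bar y)\bigr).\]
In the $j$th disjunct, the first two conditions define an automatic subgroup in the variables $(x,\bar y,\bar z')$. Using it in place of $G$ replaces $K$ by $K\cap K_j$, and $J$ by a subset of $J\setminus\{j\}$. By induction the disjunction is equivalent to a bounded formula. If $J$ is empty it is simply false.

\emph{Other witnesses.} Obtain $\theta^*$ from $\theta$ by replacing the conditions indexed by $J$ with ``false'', and let $\psi^*=(\bar Q\bar z\in P)\,\theta^*$. Then $\psi$ and $\psi^*$ agree at non-special $x$. The subgroup $K_0=K\cap\bigcap_{j\notin J}K_j$ has finite index $N$ in $K$. Both $\theta^*$ and the condition $(x,\bar y)\in G$ are invariant under translating $x$ by $K_0$.

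For fixed $\bar y$, every coset $x_0+K_0$ contains a non-special element. To see this, for $j\in J$ let
\[Y_j=\{h\in K_0:(\exists\bar z\in P)\ (x_0+h,\bar y,\bar z)\in G_j\}.\]
By Fact~\ref{fact:fo}, each $h\in Y_j\cap\Gamma_n$ has a witness $\bar z$ of length at most $n+O(1)$. There are only polynomially many such tuples from $P$. Two elements with the same witness are congruent modulo $K_0\cap K_j$, which has infinite index in $K_0$. By Lemma~\ref{lem:neumann}, applied in $K_0$, the $Y_j$ do not cover $K_0$.

Consequently \eqref{eq:exists} has a non-special witness if and only if
\begin{equation}\label{eq:star}
\exists x\,\bigl((x,\bar y)\in G\wedge\psi^*(x,\bar y)\bigr).
\end{equation}
Call the set of $\bar z$ from $P$ satisfying $\theta^*(x,\bar y,\bar z)$ the \emph{trace} of $x$. For fixed $\bar y$, the elements $x$ with $(x,\bar y)\in G$ have at most $N$ different traces. So each of these traces is distinguished from the others by its behaviour on some $N$ tuples from $P$. For $\eta\subseteq\{1,\dots,N\}$ let $\chi_\eta$ be the formula
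\[(x,\bar y)\in G\wedge\bigwedge_{i\in\eta}\theta^*(x,\bar y,\bar z_i)\wedge\bigwedge_{i\notin\eta}\neg\theta^*(x,\bar y,\bar z_i).\]
Then \eqref{eq:star} holds if and only if, for some $\eta$ and some $\bar z_1,\dots,\bar z_N$ from $P$, the following three formulas hold:
\begin{gather*}
\exists x\,\chi_\eta,\\
(\forall\bar z\in P)\ \neg\bigl(\exists x\,(\chi_\eta\wedge\theta^*(x,\bar y,\bar z))\wedge\exists x\,(\chi_\eta\wedge\neg\theta^*(x,\bar y,\bar z))\bigr),\\
(\bar Q\bar z\in P)\ \exists x\,(\chi_\eta\wedge\theta^*(x,\bar y,\bar z)).
\end{gather*}
Indeed, the first two say that $\chi_\eta$ has solutions and that they share one trace. Given that, the third says that these solutions satisfy $\psi^*$. All three formulas are bounded, so \eqref{eq:star} is equivalent to a bounded formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:theory}]
We first show that $(\mathcal G(\Gamma),P)$ is stable when $P=\gamma_1(\N)\cup\cdots\cup\gamma_l(\N)$ for rays $\gamma_i$. Such a $P$ is sparse by Lemma~\ref{lem:ray}. By Fact~\ref{fact:cz} and Lemma~\ref{lem:bounded}, we need only check that the induced structure on $P$ is stable.

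Let $\mathcal N$ be $\N$ with zero, successor and predicates for all residue classes. It has quantifier elimination and its atomic formulas are stable, so it is stable. Let $G\le\Gamma^k$ be automatic. Subgroups are stable sets, so Lemma~\ref{lem:pattern} applies to $G$ in $\Gamma^k$, with one ray in each coordinate. It shows that every set
\[\{\bar n\in\N^k:(\gamma_{i_1}(n_1),\dots,\gamma_{i_k}(n_k))\in G\}\]
is definable in $\mathcal N$. This includes the case where $G$ is the diagonal of $\Gamma^2$. Hence the surjection $(i,n)\mapsto\gamma_i(n)$ interprets the induced structure on $P$ in $\mathcal N$, as required.

Now take finitely many basic sets, and let $C_i\subseteq\Gamma^{m_i}$ be the cycles that occur in them. We may assume there is at least one. Put $m=\sum_im_i$, let $\iota_i$ embed $\Gamma^{m_i}$ as the $i$th block of coordinates of $\Gamma^m$, and let $P=\bigcup_i\iota_i(C_i)$. By the above, applied to $\Gamma^m$, the structure $(\mathcal G(\Gamma^m),P)$ is stable. It defines the coordinate projections and permutations. It also defines each $\iota_i(C_i)$, which agrees with $P\cap\iota_i(\Gamma^{m_i})$ except possibly at $0$. So it interprets the expansion of $(\Gamma,+)$ by the given basic sets. As each formula involves only finitely many predicates, $(\Gamma,\mathcal C)$ is stable.

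A definable subset of $\Gamma^m$ is thus stable, and it is automatic by Fact~\ref{fact:fo}. A stable automatic set is constructible by Theorem~\ref{thm:general}, and hence is definable without quantifiers.
\end{proof}

\begin{corollary}\label{cor:main}
For automatic $A\subseteq\Gamma^m$ the following are equivalent:
\begin{enumerate}
\item $\thy(\Gamma,+,A)$ is stable.
\item $A$ is stable.
\item $A$ is weakly stable.
\item $A$ is constructible.
\end{enumerate}
\end{corollary}
\begin{proof}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) hold by definition. Theorem~\ref{thm:general}, applied to $\Gamma^m$, gives (3)$\Rightarrow$(4). Theorem~\ref{thm:theory} gives (4)$\Rightarrow$(1).
\end{proof}

\begin{remark}
Commutativity cannot be dropped. The direct sum of countably many copies of $S_3$ has an automatic presentation, and the formula $xy=yx$ is unstable in it. So (2)$\Rightarrow$(1) fails there even for $A=\emptyset$. Nor is (3)$\Rightarrow$(2) a property of regular relations in general: the relation ``$|u|=|v|$ and $u\le v$ lexicographically'' on binary words has ladders of every finite length but no infinite ladder.
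\end{remark}

\section{Two applications}\label{sec:apps}

\subsection{Stable $F$-automatic sets}

Let $F$ be an injective endomorphism of an abelian group $\Gamma$. For a word over $\Gamma$ and an endomorphism $\Phi$ put $[\sigma_0\cdots\sigma_n]_\Phi=\sum_i\Phi^i\sigma_i$. Following \cite{BM,H2}, we assume that some $\Phi=F^r$ with $r>0$ has a \emph{spanning set}. This is a finite symmetric set $\Sigma\subseteq\Gamma$ containing $0$ such that
\begin{itemize}
\item $[\Sigma^*]_\Phi=\Gamma$,
\item every sum of five elements of $\Sigma$ lies in $\Sigma+\Phi\Sigma$, and
\item every sum of three elements of $\Sigma$ that lies in $\Phi\Gamma$ lies in $\Phi\Sigma$.
\end{itemize}
A subset of $\Gamma^m$ is \emph{$F$-automatic} if the set of all expansions of its elements over $\Sigma^m$ is regular. In this setting $C(a;\delta)=\{a+F^\delta a+\cdots+F^{n\delta}a:n\in\N\}$.

\begin{fact}[{\cite[Sections 5 and 6]{BM}, \cite[Proposition 2.6]{H2}, \cite[Proposition 2.32 and Theorem 2.54]{H3}}]\label{fact:F}
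Being $F$-automatic does not depend on $r$ or $\Sigma$, and is unchanged when $F$ is replaced by a positive power. Equality, the graph of addition, and all $F$-invariant subgroups of $\Gamma^m$ are $F$-automatic.
\end{fact}

It follows that the length-lexicographically least expansions form an automatic presentation of $\Gamma$, whose automatic sets are the $F$-automatic sets.

\begin{corollary}\label{cor:F}
For $F$-automatic $A\subseteq\Gamma^m$, the conditions of Corollary~\ref{cor:main} hold if and only if $A$ is a finite Boolean combination of sets
\begin{equation}\label{eq:Fset}
b+C(a_1;\delta_1)+\cdots+C(a_k;\delta_k)+H,
\end{equation}
where $b,a_i\in\Gamma^m$, $\delta_i>0$, and $H\le\Gamma^m$ is invariant under a positive power of $F$.
\end{corollary}
\begin{proof}
We show that the basic sets and the sets \eqref{eq:Fset} have the same finite unions. Blanks in tuples of words are read as the digit $0$.

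Consider a cycle $[uv^*w]$ with $v$ non-empty. Put $b=[uw]_\Phi$ and $a=[uvw]_\Phi-b$. Then $[uv^{n+1}w]_\Phi-[uv^nw]_\Phi=\Phi^{n|v|}a$, so the cycle equals $\{b\}\cup(b+C(a;r|v|))$.

Next let $H\le\Gamma^m$ be automatic. The preimage $\Phi^{-n}H$ is determined by the state that an automaton for the expansions of elements of $H$ reaches on $0^n$. So there is $s>0$ with $\Phi^{-s}H=\Phi^{-2s}H$. Call this group $H'$; it is $\Phi^s$-invariant. Hence so is $\Phi^sH'=H\cap\Phi^s\Gamma^m$. The latter has finite index in $H$, because the expansions of length $s$ represent all cosets of $\Phi^s\Gamma^m$. Thus every basic set is a finite union of sets \eqref{eq:Fset}.

Conversely, the subgroups in \eqref{eq:Fset} are automatic by Fact~\ref{fact:F}. Splitting according to the number of summands modulo $r$, we see that $C(a;\delta)$ is a finite union of translates of sets $\{\sum_{i<k}\Phi^{i\delta}a':k\in\N\}$. If $a'=[\sigma_0\cdots\sigma_l]_\Phi$ then
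\[\sum_{i<k}\Phi^{i\delta}a'=\sum_{j\le l}[0^j(\sigma_j0^{\delta-1})^k]_\Phi.\]
With $k=\lfloor n/\delta\rfloor$, each term on the right is a ray as a function of $n$, since equality of expansions is regular. By Lemma~\ref{lem:ray}, $C(a;\delta)$ is a finite union of cycles.
\end{proof}

When $\Gamma=\Z$ and $F$ is multiplication by $d\ge2$, the $F$-automatic sets are the $d$-automatic ones and every subgroup is invariant. This gives the corollary stated in the introduction.

The proof also shows that all sets \eqref{eq:Fset} are definable in $(\Gamma,\mathcal C)$. So the $F$-structure of \cite{MS} is stable whenever a power of $F$ has a spanning set, whether or not $\Gamma$ is finitely generated. An example is $\mathbb F_p[t]$ with $F$ multiplication by $t$.

\subsection{Deciding stability}

An \emph{infinite clique} for a binary relation $R$ is a sequence of distinct elements $x_i$ with $R(x_i,x_j)$ for all $i<j$.

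\begin{fact}[\cite{BGLZ}]\label{fact:clique}
Whether a regular relation, given by a non-deterministic automaton, has an infinite clique is decidable in non-deterministic logarithmic space, and hence in polynomial time.
\end{fact}

\begin{corollary}\label{cor:decide}
Given deterministic automata for the addition of an automatically presented abelian group $\Gamma$ and for a set $A\subseteq\Gamma$, one can decide in polynomial time whether $\thy(\Gamma,+,A)$ is stable.
\end{corollary}
\begin{proof}
Define a relation on $\Gamma^2$ by
\[R\bigl((a,b),(a',b')\bigr)\iff a+b'\in A\ \text{ and }\ a'+b\notin A.\]
A non-deterministic automaton for $R$ can be built in polynomial time, by taking a product of a fixed number of the given automata and guessing the two sums. An infinite ladder for $A$ gives an infinite clique $(a_i,b_i)$, whose terms are distinct because $R$ is irreflexive. Conversely, an infinite clique $(a_i,b_i)$ gives the infinite ladder $(a_{2i}),(b_{2j+1})$. By Corollary~\ref{cor:main} the theory is stable exactly when $R$ has no infinite clique, and Fact~\ref{fact:clique} applies.
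\end{proof}

\end{document}
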